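\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof that connected colourings can be balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Illingworth, Powierski, Scott and Tamitegama: a finite graph with two edge-disjoint spanning trees splits into two connected spanning subgraphs whose degrees are within four of each other at every vertex. The proof is a single induction on a weighted form of the statement.
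\end{abstract}

\section{Introduction}

The graphs that have $k$ edge-disjoint spanning trees were determined by Tutte~\cite{tutte} and Nash-Williams~\cite{nw}. Once the trees exist, one can ask that they share out the edges at each vertex evenly. The basic case is that of a \emph{double tree}, a graph whose edges can be partitioned into two spanning trees. Kriesell~\cite{kriesell} conjectured that the partition can always be chosen so that the two degrees of every vertex agree up to an additive constant, and H\"orsch~\cite{horsch} proved this with constant five. Illingworth, Powierski, Scott and Tamitegama~\cite{ipst} lowered the constant to four, and allowed the graph to have any number of additional edges.

\begin{theorem}[Illingworth, Powierski, Scott and Tamitegama~\cite{ipst}]\label{thm:main}
Let $A$ be a spanning double tree of a finite graph $G$. There is a blue/red colouring of $E(G)$ which splits $A$ into a blue spanning tree and a red spanning tree, and in which every vertex $v$ satisfies
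\[
|d_{\mathrm{blue}}(v)-d_{\mathrm{red}}(v)|\leq 4 .
\]
\end{theorem}

This is Theorem~5 of~\cite{ipst}, and it contains both parts of the main result there (Theorems~2 and~3). The proof in~\cite{ipst}, which is the only one we know of, goes through twelve lemmas. It distinguishes three kinds of vertex of degree three, examines how these can sit around a vertex of degree seven, and carries out a discharging argument first for $G=A$ and then, after further reductions, in general. Related results on matroids address different questions. For example, B\'erczi, Liu, Reis and Tarnawski~\cite{blrt} balance one weight function over a partition into bases, and control many weight functions on one basis whose complement is unconstrained.

Here we give a much shorter proof by letting the induction run over a larger class of objects. A vertex may ignore some of its edges, and signs must also be chosen for some extra vectors that play no part in the trees. The gain is that a vertex of degree two can always be deleted, as can a vertex of degree three once one of its edges is ignored at both ends. No configuration larger than the edges at a single vertex has to be examined, there are no parity arguments, and general graphs need no separate treatment.

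Several ingredients come from earlier work. The plan of reducing at vertices of degree two and three and then counting degrees is that of~\cite{kriesell,horsch,ipst}. Lemma~\ref{lem:free} puts the reductions of~\cite[Lemma~2]{horsch} and~\cite[Lemmas~3.3 and~3.4]{ipst} into a common form. Our two uses of edge swaps are modelled on~\cite[Lemmas~2.5 and~2.7(i)]{ipst}, which have forerunners in~\cite{horsch}. Discarding a constraint once few variables remain in it is the idea of Beck and Fiala~\cite{bf}, used for spanning trees by Singh and Lau~\cite{sl}. Our contribution is the weighted statement and the short induction that it permits. None of these earlier results is assumed.

Section~\ref{sec:main} contains the whole proof, and Section~\ref{sec:conc} comments on the constant.

\subsection{Notation}

Graphs are finite and may have parallel edges but no loops. A single vertex counts as a double tree. For $x\in V$ we write $\one_x\in\Z^V$ for the indicator vector of $x$, and for $w\in\Z^V$ we write $\|w\|_1=\sum_{v\in V}|w(v)|$. We identify blue with $+1$ and red with $-1$.

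\section{Balancing weighted double trees}\label{sec:main}

\begin{definition*}
A \emph{weighted double tree} $(A,M,w)$ consists of a double tree $A$ with vertex set $V$, a finite set $M$ of \emph{free elements} disjoint from $E(A)$, and a \emph{weight} $w_e\in\Z^V$ for each $e\in E(A)\cup M$, such that
\begin{enumerate}[noitemsep,label=(W\arabic*),leftmargin=*]
\item\label{W1} $w_e\in\{0,\ \one_x,\ \one_y,\ \one_x+\one_y\}$ for each edge $e=xy$ of $A$;
\item\label{W2} $\|w_e\|_1\leq 2$ for each $e\in M$.
\end{enumerate}
A colouring $\chi\colon E(A)\cup M\to\{+1,-1\}$ is \emph{valid} if it splits $A$ into a blue spanning tree and a red spanning tree. The \emph{imbalance} of a vertex $v$ is
\[
\sum_{e\in E(A)\cup M}\chi(e)\,w_e(v),
\]
and $v$ is \emph{balanced} if this has absolute value at most $4$. A colouring is \emph{balanced} if it is valid and makes every vertex balanced.
\end{definition*}

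\begin{theorem}\label{thm:weighted}
Every weighted double tree has a balanced colouring.
\end{theorem}

To obtain Theorem~\ref{thm:main}, take $M=E(G)\setminus E(A)$ and give every edge $xy$ of $G$ the weight $\one_x+\one_y$. The imbalance of a vertex is then its blue degree minus its red degree.

From now on, `edge' means an edge of $A$. We say that a vertex $v$ \emph{watches} an edge $e$ if $w_e(v)=1$, and we write
\begin{itemize}[noitemsep]
\item $d(v)$ for the number of edges at $v$,
\item $p(v)$ for the number of edges at $v$ that are watched by $v$,
\item $q(v)$ for the number of edges at $v$ that are watched by their other end.
\end{itemize}
Assume that Theorem~\ref{thm:weighted} fails. For the rest of the section, fix a counterexample $(A,M,w)$ that minimises first $|V|$ and then $|M|+\sum_{v}p(v)$.

\subsection{Edge swaps}

We need only the simplest case of the standard exchange between two spanning trees.

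\begin{lemma}\label{lem:swap}
Suppose that, in a valid colouring, $e$ is the only edge of its colour at $v$. Then $v$ has an edge $f$ of the other colour such that swapping the colours of $e$ and $f$ gives a valid colouring.
\end{lemma}

\begin{proof}
Say $e=vu$ is red, and let $f$ be the first edge of the blue path from $v$ to $u$. In the blue tree, adding $e$ creates one cycle and removing $f$ breaks it. In the red tree, the leaf $v$ is detached and then reattached by $f$.
\end{proof}

\subsection{Free elements}

The free elements contribute at most one to the imbalance of any vertex.

\begin{lemma}\label{lem:free}
Every vertex $v$ satisfies $\sum_{e\in M}|w_e(v)|\leq 1$.
\end{lemma}

\begin{proof}
Suppose that $w_e(v)$ and $w_f(v)$ are non-zero for distinct $e,f\in M$. Choose $\sigma\in\{+1,-1\}$ so that $w_e(v)$ and $\sigma w_f(v)$ have opposite signs. The cancellation at $v$ gives $\|w_e+\sigma w_f\|_1\leq 2+2-2=2$, so we may replace $e$ and $f$ by a single free element $h$ of weight $w_e+\sigma w_f$. By minimality the result has a balanced colouring $\chi$. Colouring $e$ with $\chi(h)$ and $f$ with $\sigma\chi(h)$ gives the same imbalances in $(A,M,w)$, a contradiction.

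It remains to rule out $|w_e(v)|=2$ for some $e\in M$. In that case $w_e$ vanishes away from $v$. Delete $e$ and take a balanced colouring of what is left. One of the two colours for $e$ keeps the imbalance of $v$ in $[-4,4]$, and no other vertex is affected, again a contradiction.
\end{proof}

In particular $|V|\geq2$, since otherwise $A$ has no edges and every colouring is balanced. So in a valid colouring every vertex has an edge of each colour.

\subsection{Vertices that watch an edge}

A vertex of degree at most five is balanced automatically, except in one situation.

\begin{lemma}\label{lem:watch}
If $p(v)>0$ and $d(v)\leq5$, then $d(v)=5$, $p(v)=4$ and $q(v)\geq1$.
\end{lemma}

\begin{proof}
Change $w_e(v)$ to $0$ for every edge $e$. This lowers $p(v)$, so by minimality there is a balanced colouring for the new weights. For the original weights it balances every vertex other than $v$, and so it cannot balance $v$. Reversing all colours if necessary, we may assume that $v$ has imbalance at least $5$.

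By Lemma~\ref{lem:free}, the edges at $v$ contribute at least $4$ to this imbalance. There are at most five of them and at least one is red. Hence $v$ has exactly four blue edges, all of which it watches, and one red edge, which it does not watch. Thus $d(v)=5$, $p(v)=4$, and the imbalance is exactly $5$.

Use Lemma~\ref{lem:swap} to swap the red edge with a blue edge at $v$. The imbalance of $v$ drops to $3$. If $q(v)=0$ then no other imbalance changes, and we have a balanced colouring. So $q(v)\geq1$.
\end{proof}

\subsection{\texorpdfstring{$2$-vertices and $3$-vertices}{2-vertices and 3-vertices}}

\begin{lemma}\label{lem:reduce}
If $p(v)=0$ and $d(v)\leq3$, then $d(v)=q(v)=3$.
\end{lemma}

\begin{proof}
Otherwise either $d(v)=2$, or $d(v)=3$ and some edge at $v$ is watched by neither end. So the edges at $v$ are $a=vx$, $b=vy$ and possibly a third edge $c=vz$ with $w_c=0$; the vertices $x,y,z$ may coincide. As $p(v)=0$, we have $w_a\in\{0,\one_x\}$ and $w_b\in\{0,\one_y\}$, and Lemma~\ref{lem:free} shows that $v$ is balanced in every colouring.

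In each of two cases we construct a weighted double tree on $V\setminus\{v\}$. It retains $M$ and all edges not at $v$, and every weight is understood to be restricted to $V\setminus\{v\}$. By minimality it has a balanced colouring $\chi'$. We let $\chi$ agree with $\chi'$ on everything retained, and colour the edges at $v$ so that $\chi$ is valid and has the same imbalances as $\chi'$ on $V\setminus\{v\}$. Then $\chi$ is a balanced colouring of $(A,M,w)$, a contradiction.

\textit{Case 1. Some valid colouring gives $a$ and $b$ the same colour.}

Then $x\neq y$, and $c$ exists and has the other colour. Delete $v$ and add a new edge $e=xy$ of weight $w_a+w_b$, as~\ref{W1} allows. We have suppressed a vertex of degree two in one tree and removed a leaf from the other, so the result is a double tree.

Given $\chi'$, set $\chi(a)=\chi(b)=\chi'(e)$ and $\chi(c)=-\chi'(e)$. This subdivides an edge of one tree and adds a leaf to the other, so $\chi$ is valid. The edges at $v$ contribute $\chi'(e)(w_a+w_b)$ to the imbalances, exactly as $e$ did.

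\textit{Case 2. Every valid colouring gives $a$ and $b$ opposite colours.}

If $d(v)=2$, delete $v$, which is a leaf of both trees. If $d(v)=3$, then by the symmetry between $a$ and $b$ we may assume that some valid colouring gives $a$ and $c$ the same colour. Then $x\neq z$, and we delete $v$ and add a new edge $e=xz$ of weight $0$; as in Case~1, this leaves a double tree. For either degree, add a free element $h$ of weight $w_a-w_b$, as~\ref{W2} allows.

Given $\chi'$, first colour the edges at $v$ as follows. If $d(v)=2$, make $a$ blue and $b$ red. If $d(v)=3$, give $a$ and $c$ the colour of $e$, and give $b$ the other colour. This colouring is valid, and $b$ is the only edge of its colour at $v$. By Lemma~\ref{lem:swap} we can, if necessary, reverse the colour of $b$ while recolouring only edges at $v$. So we obtain a valid colouring $\chi$ with $\chi(b)=-\chi'(h)$, and the hypothesis of this case forces $\chi(a)=\chi'(h)$. The edges $a$ and $b$ now contribute $\chi'(h)(w_a-w_b)$, exactly as $h$ did, while $c$ and $e$, if present, have weight $0$.
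\end{proof}

\subsection{Discharging}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Give each vertex $v$ charge $d(v)$, and let it send $1/3$ along each edge that it watches. It ends with charge
\[
g(v)=d(v)-\frac{p(v)}{3}+\frac{q(v)}{3}.
\]
We check that $g(v)\geq4$.
\begin{itemize}[noitemsep]
\item If $d(v)\geq6$, then $g(v)\geq 2d(v)/3\geq4$.
\item If $d(v)\leq5$ and $p(v)>0$, then $g(v)\geq5-4/3+1/3=4$ by Lemma~\ref{lem:watch}.
\item If $p(v)=0$, then by Lemma~\ref{lem:reduce} either $d(v)\geq4$ or $d(v)=q(v)=3$, and both give $g(v)\geq4$.
\end{itemize}
But the total charge is $2|E(A)|=4|V|-4$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conc}

Our argument recovers the bound of~\cite{ipst} without improving it. It is conjectured there that four can be replaced by two when $G$ is a double tree, and an example shows that two would be best possible.

The only step above that needs the value four is Lemma~\ref{lem:watch}. If the target is three, there are more ways for a vertex of low degree to be unbalanced. For instance, a vertex of degree five that watches all its edges may receive $3$ from them and $1$ from a free element. Handling these further situations would be a first step towards the conjecture.

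\begin{question}
Does every weighted double tree have a valid colouring in which all imbalances have absolute value at most three?
\end{question}

\begin{thebibliography}{9}

\bibitem{bf}
J.~Beck and T.~Fiala.
\newblock ``Integer-making'' theorems.
\newblock {\em Discrete Applied Mathematics}, {\bfseries 3}:1--8, 1981.

\bibitem{blrt}
K.~B\'erczi, S.~Liu, V.~Reis and J.~Tarnawski.
\newblock Weighted equitability and matroid-constrained discrepancy.
\newblock {\em arXiv:2608.13983}, 2026.

\bibitem{horsch}
F.~H\"orsch.
\newblock Globally balancing spanning trees.
\newblock {\em arXiv:2110.13726}, 2021.

\bibitem{ipst}
F.~Illingworth, E.~Powierski, A.~Scott and Y.~Tamitegama.
\newblock Balancing connected colourings of graphs.
\newblock {\em Electronic Journal of Combinatorics}, {\bfseries 30}(1):P1.54, 2023.
\newblock Statement numbers refer to the preprint {\em arXiv:2205.04984}, 2022.

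\bibitem{kriesell}
M.~Kriesell.
\newblock Balancing two spanning trees.
\newblock {\em Networks}, {\bfseries 57}(4):351--353, 2011.

\bibitem{nw}
C.~St.~J.~A. Nash-Williams.
\newblock Edge-disjoint spanning trees of finite graphs.
\newblock {\em Journal of the London Mathematical Society}, {\bfseries 36}:445--450, 1961.

\bibitem{sl}
M.~Singh and L.~C. Lau.
\newblock Approximating minimum bounded degree spanning trees to within one of optimal.
\newblock {\em Journal of the ACM}, {\bfseries 62}(1):Article~1, 2015.

\bibitem{tutte}
W.~T. Tutte.
\newblock On the problem of decomposing a graph into $n$ connected factors.
\newblock {\em Journal of the London Mathematical Society}, {\bfseries 36}:221--230, 1961.

\end{thebibliography}

\end{document}
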